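\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\def\co{\colon\thinspace}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\underw}{{\underline{w}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}


\title{Virtually geometric words and Landau's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that virtual geometricity of a collection of words is equivalent to planarity of one explicit Whitehead graph, and can be decided in polynomial time. We also determine, up to a polynomial factor, the least degree of a cover in which the collection becomes geometric. For total length $L$ the worst case is $e^{(1+o(1))\sqrt{L\log L}}$.
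\end{abstract}

\maketitle

\section{Definitions and introduction}

Let $F$ be the free group on a finite set $X$, and let $X^\pm=X\cup X^{-1}$. A \emph{collection} $\underw$ is a finite list of nontrivial cyclically reduced cyclic words. Repetitions and proper powers are allowed, and $L$ always denotes the total length. A nontrivial element is \emph{root-free} if it is not a proper power.

\begin{definition}
Represent $\underw$ by loops in an orientable handlebody $H$ with $\pi_1(H)=F$. The collection is \emph{geometric in} a finite index subgroup $F'<F$ if, in the corresponding cover of $H$, the preimage of these loops is homotopic to an embedding in the boundary. It is \emph{virtually geometric} if such an $F'$ exists. We then write $\ind(\underw)$ for the least index of such a subgroup.
\end{definition}

\begin{remark}
These notions are invariant under automorphisms of $F$. Repetitions do not affect them, since an embedded curve in an orientable surface has parallel copies. Allowing non-orientable handlebodies would change $\ind(\underw)$ by a factor of at most two.
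\end{remark}

Gordon and Wilton \cite{GW} asked whether every word is virtually geometric. Manning showed that the answer is no, using the following criterion.

\begin{theorem}\cite[Theorem 4.1]{Ma}\label{t:manning}
Let $k\geq 3$. A collection whose Whitehead graph is $k$--valent, $k$--edge-connected and non-planar is not virtually geometric.
\end{theorem}

Building on Otal \cite{Ot} and Cashen--Macura \cite{CMac}, Cashen \cite{Ca} later proved that $\underw$ is virtually geometric if and only if the boundary of $F$ relative to $\underw$ is planar. An equivalent condition is that the non-cyclic pieces of the relative JSJ decomposition are geometric, possibly non-orientably. Cashen and Manning \cite{CMan} turned this into an algorithm, and proved that virtual geometricity is exponentially rare. Their algorithm first computes the JSJ decomposition, for which the best general time bound we know of is doubly exponential \cite{SK}. We know of no earlier estimate of $\ind(\underw)$ in terms of $L$.

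\begin{question}
Can Theorem \ref{t:manning} be made into a necessary and sufficient condition on a finite graph? When $\underw$ is virtually geometric, how large is $\ind(\underw)$?
\end{question}

We answer both parts. A change of basis which does not increase $L$ makes any collection \emph{tight} (Lemma \ref{l:tight}), and every collection with $2$--connected Whitehead graph is already tight. Let $W(B_k)$ be the Whitehead graph over the ball of radius $k$ in the Cayley tree. Below, $C$ is an absolute constant, independent of the rank.
\begin{enumerate}
\item[(A)] A tight collection is virtually geometric if and only if $W(B_{4L})$ is planar (Theorem \ref{t:main}). The radius is optimal up to a constant factor (Proposition \ref{p:radius}).
\item[(B)] Virtual geometricity can be decided in time polynomial in $L$ (Corollary \ref{c:poly}).
\item[(C)] A tight virtually geometric collection has an explicit invariant $m(\underw)$ which divides the index of every subgroup in which $\underw$ is geometric, and
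\[ m(\underw)\leq \ind(\underw)\leq C L^{70}\, m(\underw) \]
(Theorem \ref{t:main}).
\item[(D)] Let $I(L)$ be the largest value of $\ind(\underw)$ for virtually geometric collections of length at most $L$, in any rank. Let $g(L)$ be Landau's function, the largest order of a permutation of $L$ points. For large $L$,
\[ L^{-2}g(L)\leq I(L)\leq CL^{72}g(L). \]
Hence $\log I(L)\sim\sqrt{L\log L}$. For collections of root-free words in a fixed rank $n\geq2$, the largest value is $L^{2n+O(1)}$ (Theorem \ref{t:growth}).
\end{enumerate}
We do not determine the best polynomial factor in (C). It cannot be replaced by a constant (Example \ref{e:law}).

\begin{remark}
That planarity of \emph{all} the graphs $W(B_k)$ characterizes virtual geometricity is essentially Cashen's theorem, which our argument reproves. The plan of unwrapping cyclic subgroups in a finite cover is also his. Obstructions coming from unequal attaching degrees appear in \cite{GW,HST}.

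The propagation of constraints on cyclic orders in Section \ref{s:splicing} is borrowed from constrained planarity testing \cite{GKM,BR,BFR}, where the non-virtual problem of thickening a $2$--complex has been solved in polynomial time \cite{FT,BFR}. Permutations with cycles of equal length play the same role in \cite{BR} as they do here. Lemma \ref{l:cover} is a polynomial version of a consequence of Wise's omnipotence theorem \cite{Wi}. Its first step is a standard device in quantitative residual finiteness (compare \cite{Bo}).
\end{remark}

\section{Whitehead graphs}\label{s:whitehead}

Graphs may have multiple edges, and \emph{$2$--connected} means connected with no cut vertex.

Let $T$ be the Cayley tree of $F$. Each word of $\underw$ is an immersed circle in the rose $F\backslash T$. The components of the pullbacks of these circles to $T$ are the \emph{lines}. Each line runs along a geodesic, and a $k$th power puts $k$ lines on the same geodesic.

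For an oriented edge $e$ with reverse $\bar e$, let $\cL(e)$ be the set of lines crossing $e$, and let $U_e$ be the half-tree beyond $e$. When $e$ runs from $1$ to $x\in X^\pm$ we write $\cL_x$ and $U_x$, and put $d_x=|\cL_x|$. Thus $x^{-1}\cL_x=\cL_{x^{-1}}$ and $\sum_{x\in X}d_x=L$.

For a finite subtree $S$, the graph $W(S)$ of \cite{CMac} has a vertex $U_e$ for each edge $e$ leaving $S$. It has an edge for each line meeting $S$, joining the half-trees which contain the ends of that line. The classical Whitehead graph is $W=W(\{1\})$, with vertex set $X^\pm$. In general $W(S)$ is built from copies of $W$ by \emph{splicing} \cite[Section 3]{Ma}: for each edge $e$ of $S$, delete the two vertices at which $\cL(e)$ is incident, and join the loose edges in pairs. We write $B_k$ for the ball of radius $k$ about $1$.

We call $\underw$ \emph{tight} if every component of $W$ with an edge is $2$--connected and closed under inversion.

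\begin{lemma}[Whitehead]\label{l:tight}
In time polynomial in $L$, any collection can be made tight by a change of basis which does not increase its length.
\end{lemma}
\begin{proof}
If $Y\subset X^\pm$ contains $x$ but not $x^{-1}$, and fewer than $d_x$ edges leave $Y$, then a Whitehead automorphism shortens $\underw$ \cite[I.4]{LS}. If a component with an edge contains $x$ but not $x^{-1}$, let $Y$ be that component. If a component $K$ contains $x^{-1}$ and has $x$ as a cut vertex, let $Y$ consist of $x$ and the components of $K\smallsetminus x$ which miss $x^{-1}$. The process ends after at most $L$ steps.
\end{proof}

A tight collection splits into \emph{blocks} $\underw_i$, one for each component of $W$ with an edge. The block $\underw_i$ lies in a free factor $F_i$ spanned by a subset of $X$, and its Whitehead graph there is $2$--connected. Apart from isolated vertices, $W(S)$ is a disjoint union of graphs of the same kind for the blocks.

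\begin{lemma}\label{l:connected}
Suppose $W$ is $2$--connected.
\begin{enumerate}
\item If $S$ contains an endpoint of $e$, the vertices of $W(S)$ lying in $U_e$ span a connected subgraph.
\item Every $W(S)$ is $2$--connected.
\item If $\partial U_e$ is partitioned into two nonempty clopen sets, some line has an end in each.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgraph in (1) depends only on $S\cap U_e$, and is a point when this is empty. Adding a vertex to $S\cap U_e$ replaces one vertex of the subgraph by a copy of $W$ minus a vertex, which is connected. So (1) follows by induction. Applied to $\bar e$, for $e$ leaving $S$, it shows that $W(S)\smallsetminus U_e$ is connected. As no vertex is isolated, this gives (2). For (3), apply (1) to a large $S$.
\end{proof}

An \emph{embedding} of a graph will mean an embedding of each component in the oriented sphere. We record it by the \emph{rotations}, the cyclic orders of the edges at the vertices.

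A \emph{bond} is the set of edges between two complementary vertex sets, each of which spans a connected subgraph. In any embedding, some simple closed curve crosses each edge of a bond once and misses the rest of the graph. So the bond inherits a cyclic order, whose direction is fixed by choosing a side. Collapsing one side or the other gives two embedded graphs, with mutually reverse rotations at the collapsed vertices. Conversely, any two such embeddings can be spliced. In the setting of Lemma \ref{l:connected}(1) the set $\cL(e)$ is a bond of $W(S)$, and we order it using the side $U_e$.

\begin{definition}
A \emph{diagram} over a right $F$--set $Z$ is a choice of an embedding $\sigma_z$ of $W$ for each $z\in Z$, subject to the following condition. For all $z$ and $x$, the bijection $\ell\mapsto x^{-1}\ell$ takes the rotation of $\sigma_z$ at $x$ to the reverse of the rotation of $\sigma_{zx}$ at $x^{-1}$.
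\end{definition}

Equivalently, a diagram over $F'\backslash F$ is an $F'$--invariant family of cyclic orders $\sigma_e$ on the sets $\cL(e)$, such that $\sigma_{\bar e}$ is the reverse of $\sigma_e$, and the orders at each vertex $v$ are the rotations of an embedding of $W(\{v\})$. When $\underw$ is tight, splicing then gives an embedding of every $W(S)$ which induces the orders $\sigma_e$.

\begin{proposition}\label{p:diagram}
A tight collection is geometric in $F'$ if and only if it has a diagram over $F'\backslash F$.
\end{proposition}
\begin{proof}
Given a diagram, draw each $\sigma_z$ on the boundary of a ball, with vertices fattened to disks. Glue disk $x$ of ball $z$ to disk $x^{-1}$ of ball $zx$, reversing orientation and matching the lines. The result is an orientable handlebody with the lifts of $\underw$ embedded in its boundary.

Conversely, suppose the lifts form a multicurve $N$ in the boundary of a handlebody $H'$ with $\pi_1(H')=F'$. Following Zieschang \cite{Zi}, cut $H'$ into a ball along a system of disks meeting $N$ minimally. No arc of $N$ has both ends on the same copy $D^+$ of a disk $D$. Otherwise a regular neighborhood of the union of $D^+$ and the arc would have two boundary curves, meeting $N$ in $|N\cap D|-2$ points in total. One of them would separate $D^+$ from $D^-$, and so bound a disk which could replace $D$.

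Thus $N$ spells cyclically reduced words in the dual basis of $F'$. Let $T'$ be the Cayley tree of this basis. Identify $\partial T'$ with $\partial T$, and the lifts of $N$ to the universal cover with the lines. For each finite subtree $S'\subset T'$, the Whitehead graph $W'(S')$ is drawn on the boundary of the corresponding union of balls.

Fix a vertex $v$ of $T$ and a component $K$ of $W(\{v\})$ with an edge. It belongs to a translate $T_0$ of the Cayley tree of some $F_i$. Take $S'$ so large that the partition of $\partial T$ by the vertices of $W'(S')$ refines the partition by the half-trees at $v$. Keep only those vertices of $W'(S')$ which meet $\partial T_0$, and those edges which are lines in $T_0$.

Let $e$ be an edge of $T_0$ starting at $v$. By Lemma \ref{l:connected}(3) for $\underw_i$, the remaining vertices in $U_e$ span a connected subgraph, as do those in $U_{\bar e}$. So $\cL(e)$ is a bond, and acquires a cyclic order $\sigma_e$. Contracting the subgraphs in the various $U_e$ and deleting loops gives an embedding of $K$ with rotations $\sigma_e$.

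Enlarging $S'$ replaces vertices by subgraphs drawn in small disks, which the curve crossing the bond may be assumed to miss. Hence $\sigma_e$ does not depend on $S'$. It follows that the family is $F'$--invariant and that $\sigma_{\bar e}$ is the reverse of $\sigma_e$.
\end{proof}

\section{Cyclic orders}

A \emph{PC-tree} \cite{BL,HM} on a finite set $E$ is a tree with leaf set $E$ and no nodes of valence two, in which each inner node is \emph{free} or \emph{rigid}. Free nodes have valence at least four. A rigid node carries a cyclic order on its edges, given up to reversal. Draw the tree in the plane, with any rotation at each free node and one of the two given rotations at each rigid node, and read off the leaves. The set of cyclic orders on $E$ obtained in this way is a \emph{PC-set}.

\begin{lemma}\label{l:chain}
A PC-set determines its PC-tree. A decreasing chain of PC-sets on $d\geq3$ elements has at most $2(d-3)$ strict inclusions.
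\end{lemma}
\begin{proof}
Let $\Pi$ be a PC-set, and label the sides of a $d$--gon in some order $\sigma\in\Pi$. The inner edges of the tree give non-crossing diagonals, the \emph{walls}, which cut the polygon into one cell for each inner node. Call a diagonal \emph{forced} if the labels on one side of it are consecutive in every order in $\Pi$.

Walls and diagonals of rigid cells are forced, and no other diagonals are. Indeed, a diagonal crossing a wall is broken by reversing the order on one side of that wall, and a diagonal of a free cell is broken by reordering at that node. So the walls are the forced diagonals which cross no other forced diagonal, and a cell is rigid exactly when all its diagonals are forced. This recovers the tree.

Given a chain, take $\sigma$ in its smallest member. Let $\alpha$ be the largest size of a non-crossing family of forced diagonals. Let $\beta$ be the same quantity for forced diagonals which are not walls. Both are non-decreasing along the chain, and both lie in $[0,d-3]$. At a strict inclusion some new diagonal becomes forced. If it crosses no old wall, it lies in an old free cell and $\alpha$ increases. If it crosses an old wall, that wall stops being a wall and $\beta$ increases.
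\end{proof}

A \emph{bridge} of a pair of vertices $\{p,q\}$ in a graph $G$ is either an edge $pq$, or a component of $G\smallsetminus\{p,q\}$ together with its attaching edges. If $G$ is $2$--connected, each bridge contains a path from $p$ to $q$. A \emph{dipole} is a graph with two vertices and at least three edges. We use the standard decomposition into $3$--connected components, also called the SPQR tree.

\begin{theorem}\cite{Tu,HT,DT}\label{t:tutte}
Let $G$ be a loopless $2$--connected graph with at least three edges. There is a tree $\cT$, computable in polynomial time, whose leaves are the edges of $G$ and which has the following properties.
\begin{enumerate}
\item Each edge of $\cT$ divides $G$ into two connected subgraphs meeting in exactly two vertices, its \emph{poles}.
\item The \emph{skeleton} of an inner node $\mu$ is the graph with one edge joining the poles of each edge of $\cT$ at $\mu$. It is a cycle, a dipole, or a simple $3$--connected graph. No two cycle nodes are adjacent.
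\item Dipole nodes correspond to pairs $\{p,q\}$ with at least three bridges, and their edges correspond to the bridges.
\item If $G$ is planar, then gluing the skeleta along corresponding edges gives a bijection from tuples of embeddings of the skeleta to embeddings of $G$.
\end{enumerate}
\end{theorem}

By inserting nodes whose skeleta are $2$--cycles, we arrange that every edge of $\cT$ has exactly one end at a cycle node. Dipole nodes of valence at least four are called \emph{free}. The other dipole nodes and the $3$--connected nodes are called \emph{rigid}. If $G$ is planar, a rigid skeleton has exactly two embeddings, which are mirror images.

\begin{lemma}\label{l:bond}
Let $G$ as above be planar. Let $\cB$ be a bond with side $U$, and let $\cT_\cB\subset\cT$ be the subtree spanned by $\cB$.
\begin{enumerate}
\item An edge of $\cT$ lies in $\cT_\cB$ if and only if exactly one of its poles is in $U$.
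\item The edges of $\cT_\cB$ at an inner node form a bond of its skeleton.
\item In any embedding of $G$, the order on $\cB$ is found by drawing $\cT_\cB$ with the orders of these skeleton bonds as rotations, and reading off the leaves.
\end{enumerate}
Consequently the orders on $\cB$ induced by embeddings of $G$ form a PC-set. The tree $\cT_\cB$ is the barycentric subdivision of its PC-tree, with the same free and rigid nodes.
\end{lemma}
\begin{proof}
If the poles are on opposite sides of $\cB$, each of the two subgraphs in Theorem \ref{t:tutte}(1) contains a path between them, and hence an edge of $\cB$. If they are on the same side, the other side is connected and avoids the poles. It therefore lies in one of the two subgraphs, and so does all of $\cB$. This proves (1).

A path on one side of $\cB$ projects to a path on the same side in a skeleton, which gives (2). When two embeddings are glued along an edge, the dual cycles of their bonds are glued along the dual edge, which gives (3).

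Finally, a bond has two edges in a cycle, contains every edge in a dipole, and has at least three edges in a $3$--connected graph. The last statement now follows from Theorem \ref{t:tutte}(4).
\end{proof}

\section{Splicing}\label{s:splicing}

In this section and the next we assume that $W$ is $2$--connected and $L\geq3$.

Let $\Pi_0(x)$ be the set of all cyclic orders on $\cL_x$. For $k\geq 1$, let $\Pi_k(x)$ be the set of orders on $\cL_x$ induced by embeddings of $W(B_k\cap U_x)$. By Lemmas \ref{l:connected} and \ref{l:bond}, each $\Pi_k(x)$ is empty or a PC-set. In particular it is closed under reversal. Collapsing and splicing embeddings shows that $\Pi_{k+1}(x)\subseteq\Pi_k(x)$, and gives two further facts.
\begin{enumerate}
\item[(S1)] The set $x^{-1}\Pi_{k+1}(x)$ consists of the rotations at $x^{-1}$ of those embeddings of $W$ whose rotation at each $y\neq x^{-1}$ lies in $\Pi_k(y)$.
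\item[(S2)] The embeddings of $W$ obtained by collapsing embeddings of $W(B_k)$ are those whose rotation at every $y$ lies in $\Pi_k(y)$.
\end{enumerate}

\begin{lemma}\label{l:algorithm}
Planarity of $W(B_{4L})$ can be decided in time polynomial in $L$.
\end{lemma}
\begin{proof}
Suppose PC-trees for the sets $\Pi_k(y)$ are known. In $W$, replace each vertex $y\neq x^{-1}$ of valence at least three by its PC-tree, whose leaf edges become the edges at $y$. Then replace each rigid node by a wheel, attaching its edges to the rim vertices in the prescribed order. The resulting graph $\widehat W$ has $O(L)$ edges.

Each $W\smallsetminus y$ is connected, and each branch of a PC-tree contains a leaf. So $\widehat W$ is $2$--connected, and the complement of each wheel is connected. In any embedding this complement must lie in the face of the wheel bounded by its rim. Contracting the inserted graphs therefore maps the embeddings of $\widehat W$ onto the embeddings of $W$ described in (S1).

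A planarity test, followed by Lemma \ref{l:bond} for the edges at $x^{-1}$, now computes $\Pi_{k+1}(x)$. If this set is empty we answer no. After $4L$ rounds we replace all the vertices and apply (S2). Since $|X|\leq L$, there are $O(L^2)$ such computations in all.
\end{proof}

Let $G=W(B_{4L})$, and let $\cT$ be its tree from Theorem \ref{t:tutte}. Let $\cT_x$ be the subtree spanned by the bond $\cL_x$.

\begin{lemma}\label{l:stable}
Suppose $G$ is planar.
\begin{enumerate}
\item The bijection $\ell\mapsto x^{-1}\ell$ extends uniquely to an isomorphism $\tau_x\co\cT_x\to\cT_{x^{-1}}$. It preserves the types of the nodes, and the orders at rigid nodes up to reversal.
\item Each edge of $\cT$, and each free node, lies in either none or exactly two of the $\cT_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (S2), the sets $\Pi_k(x)$ are nonempty for $k\leq 4L$. By Lemma \ref{l:chain}, the total number of strict inclusions among them is at most
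\[ \sum_{x\in X^\pm}\max(0,2d_x-6)<4L. \]
So for some $k<4L$ we have $\Pi_{k+1}(x)=\Pi_k(x)$ for all $x$. By (S1) the sets are constant from then on; call them $\Pi(x)$.

By (S1) and (S2), the orders induced on $\cL_x$ by embeddings of $G$ form the set $\Pi(x)\cap x\Pi(x^{-1})$. Translation by $x^{-1}$ takes this to the corresponding set for $x^{-1}$. Lemmas \ref{l:chain} and \ref{l:bond} now give (1).

The half-trees $U_x$ partition the vertices of $G$, so (2) follows from Lemma \ref{l:bond}(1).
\end{proof}

\section{Bindings}

Let $u\in F$ be root-free, with axis $A$. The half-trees $U_e$ for $e$ leaving $A$ are said to \emph{hang} from $A$. On the lines meeting $A$, take the equivalence relation generated by entering a common hanging half-tree. We call its classes the \emph{pages} of $u$. A line running along all of $A$ is a page by itself, and every hanging half-tree belongs to a page.

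Let $S$ be a finite subtree meeting $A$, and let $p,q$ be the vertices of $W(S)$ containing the ends of $A$. Color each edge of $W(S)$ by its page or, if it misses $A$, by the page of the hanging half-tree containing it. Every vertex other than $p$ and $q$ lies in a hanging half-tree, so
\begin{equation}\label{e:bridge}
\text{each bridge of $\{p,q\}$ has a single color.}
\end{equation}
Take $S$ to be a long segment of $A$ containing a given edge $e$. Each bridge contains a path from $p$ to $q$, and so meets $\cL(e)$. Hence every page meets $\cL(e)$, and the number $k_u$ of pages is at most $L$.

\begin{definition}
Let $m_u$ be the least $t>0$ such that all cycles of $u^t$ on the pages have the same length. Call $u$ a \emph{binding} if $k_u\geq4$, and let $m(\underw)$ be the least common multiple of the $m_u$ over all bindings. For a tight collection, $m(\underw)$ is the least common multiple of the values for its blocks, where a block of length at most two has value $1$.
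\end{definition}

Comparing valuations of cycle lengths gives the following description. If all cycle lengths of $u$ have the same $r$--part, for a prime $r$, then $r$ does not divide $m_u$. Otherwise the $r$--part of $m_u$ is the largest $r$--part of a cycle length. The integers $t$ with the defining property are exactly the multiples of $m_u$. Note also that a permutation preserves some cyclic order if and only if its cycles have equal length, since both conditions say that it is a power of a full cycle.

\begin{lemma}\label{l:lower}
If there is a diagram over a finite $F$--set $Z$, then every cycle of $u$ on $Z$ has length divisible by $m_u$.
\end{lemma}
\begin{proof}
We may assume $k_u\geq3$, since otherwise $m_u=1$. Suppose $zu^t=z$. The orbit of $z$ gives a family of orders $\sigma_e$ invariant under $u^t$.

Let $e$ be an edge of $A$. Let $S\subset A$ be a segment containing $e$ and $u^te$, so long that lines of $\cL(e)$ in the same page lie in the same bridge of $\{p,q\}$. By \eqref{e:bridge} the bridges then correspond to the pages, and so $\{p,q\}$ defines a dipole node for $W(S)$. Splice the diagram to embed $W(S)$. By Lemma \ref{l:bond}, both $\sigma_e$ and $\sigma_{u^te}$ induce on the pages the cyclic order of this dipole. Thus $u^t$ preserves a cyclic order on the pages, and $m_u$ divides $t$.
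\end{proof}

For the rest of the section suppose that $G=W(B_{4L})$ is planar. Let $\Theta$ be the graph whose vertices are the free nodes in $\bigcup\cT_x$, with an edge labeled $x$ from $\mu$ to $\tau_x\mu$ whenever $x\in X$ and $\mu\in\cT_x$. By Lemma \ref{l:stable}(2), $\Theta$ is a disjoint union of circles immersed in the rose. Going around a circle, the maps $\tau_x$ permute the edges of $\cT$ at $\mu$. We call this permutation the \emph{holonomy}.

\begin{lemma}\label{l:circles}
The circles of $\Theta$ spell the bindings, each exactly once up to conjugacy and inversion. The edges at a node on the circle spelling $u$ correspond to the pages of $u$, and the holonomy is the action of $u^{-1}$. Moreover $\sum(k_u-2)\leq L$, where the sum is over the circles.
\end{lemma}
\begin{proof}
Each inner node of $\cT_x$ partitions the leaf set $\cL_x$. For two distinct nodes, a part of one partition and a part of the other together cover $\cL_x$. Therefore
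\begin{equation}\label{e:unique}
\text{at most one node refines a given partition with at least three parts.}
\end{equation}

Let $A$ be the axis of a binding, passing through $1$ and its neighbors $x$ and $y$. Apply \eqref{e:bridge} with $S=B_{4L}$. The pair $\{p,q\}$ has at least four bridges, so it defines a free node $\mu(A)$. This node lies in $\cT_x$ and $\cT_y$, and it refines the partitions of $\cL_x$ and $\cL_y$ into pages. By \eqref{e:unique},
\[ \tau_x\mu(A)=\mu(x^{-1}A), \]
and likewise for $y$. So the circle through $\mu(A)$ spells $A$. In particular $\mu(A)$ determines $A$, and the circle closes up after exactly one period of $A$.

Conversely, let $\mu\in\cT_x$ be a free node, and let $A$ be the periodic geodesic through $1$ spelled by its circle. Write $h_j$ for the successive vertices of $A$, and $\mu_j$ for the successive nodes of the circle. Use the maps $\tau$ to identify the sets of edges at all the $\mu_j$ with one set of labels. Label a line $\ell$ through $h_j$ by the edge at $\mu_j$ leading to the leaf $h_j^{-1}\ell$. By the definition of $\tau$, this label does not depend on $j$.

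The poles of $\mu_j$ lie in the two half-trees at $1$ through which $h_j^{-1}A$ passes. Any other $U_y$ spans a connected subgraph of $G$ avoiding these poles, and so lies in one bridge. Hence all lines entering a given half-tree hanging from $A$ have the same label. That is, the pages refine the partition of $\cL_x$ by $\mu$. So $A$ is the axis of a binding, and $\mu(A)$ refines the pages. By \eqref{e:unique} we have $\mu(A)=\mu$, and the three partitions agree. The statement about holonomy follows, since $\tau_x$ acts on leaves by $x^{-1}$.

In a tree with $d$ leaves, the sum of $(\text{valence}-2)$ over the inner nodes is $d-2$. Each circle has an edge, so $\sum(k_u-2)\leq\sum_{x\in X}(d_x-2)\leq L$.
\end{proof}

Given an $F$--set $Z$ and a function $\chi\co Z\times X\to\Z/2$, let $Z_\chi$ be the set $Z\times\Z/2$ with the action $(z,\eta)x=(zx,\eta+\chi(z,x))$.

\begin{proposition}\label{p:build}
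There are root-free cyclic words $v_j$, of total length at most $4L$, with the following property. Suppose that $2^a>4L$, and that on a finite $F$--set $Z$ every cycle of every $v_j$ has length divisible by $2^am(\underw)$. Then there is a diagram over $Z_\chi$ for some $\chi$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the graph whose vertices are the \emph{edges} of $\bigcup\cT_x$, with an edge labeled $x$ from $\epsilon$ to $\tau_x\epsilon$ whenever $x\in X$ and $\epsilon\subset\cT_x$. Like $\Theta$, it is a union of immersed circles. The tree $\cT_x$ has at most $4d_x-6$ edges, so $\Delta$ has length at most $4L$.

Let the $v_j$ be the roots of the words spelled by these circles. The exponents are less than $2^a$, so each circle in the pullback of $\Delta$ to $Z$ has even degree over $\Delta$. Each circle of $\Theta$ is covered by a circle of $\Delta$, so the $v_j$ include the bindings, up to conjugacy and inversion.

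We will choose an embedding of $G$ for each point of $Z_\chi$, and collapse it to an embedding of $W$. By Theorem \ref{t:tutte}(4), we may choose the embeddings of the skeleta independently. An embedding of the skeleton of $\mu\in\cT_x$ gives a cyclic order $o_x(\mu)$ on the edges of $\cT_x$ at $\mu$. By Lemma \ref{l:bond}(3), we get a diagram provided that, for all points $z$, all $x\in X$, and all free or rigid $\mu\in\cT_x$,
\begin{equation}\label{e:match}
\tau_x \text{ takes $o_x(\mu)$ at $z$ to the reverse of $o_{x^{-1}}(\tau_x\mu)$ at $zx$.}
\end{equation}
We first make provisional choices over $Z$.

If a free node lies in $\cT_x$ and $\cT_y$, then $o_x$ and $o_y$ are the rotations at the two vertices of a dipole, and so are mutually reverse. For free nodes, \eqref{e:match} thus asks for a cyclic order which is preserved by transport along each circle in the pullback of $\Theta$ to $Z$. By Lemma \ref{l:circles}, the holonomy of such a circle is $u^{-t}$, where $u$ is a binding and $t$ is a cycle length of $u$ on $Z$. Since $m_u$ divides $t$, such an order exists.

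For all other nodes, choose an embedding independent of $z$. Put $\omega(x,\mu)=1\in\Z/2$ if $\mu\in\cT_x$ is rigid and \eqref{e:match} fails, and put $\omega(x,\mu)=0$ for all other nodes of $\cT_x$, including leaves. By Lemma \ref{l:stable}(1), a failure is repaired by reflecting either one of the two skeleta involved.

Let $\mu_\epsilon$ be the end of $\epsilon$ which is not a cycle node. Give the edge of $\Delta$ from $\epsilon$ to $\tau_x\epsilon$ the weight $\omega(x,\mu_\epsilon)$. Each circle in the pullback of $\Delta$ has even degree, and hence total weight zero. So there is a $\Z/2$--valued function $f$ with
\[ f(z,\epsilon)+f(zx,\tau_x\epsilon)=\omega(x,\mu_\epsilon). \]
Extend $f$ by zero to the other edges of $\cT$. Since $\cT$ is a tree, there is a function $s(z,\cdot)$ on its nodes whose values at the two ends of each edge $\epsilon$ differ by $f(z,\epsilon)$. The quantity
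\[ s(z,\mu)+s(zx,\tau_x\mu)+\omega(x,\mu) \]
then takes the same value at the two ends of each edge of $\cT_x$. It is therefore independent of $\mu\in\cT_x$, and we call it $\chi(z,x)$.

At $(z,\eta)\in Z_\chi$, use the provisional embedding of $\mu$ at $z$, reflected if $s(z,\mu)+\eta=1$. In each instance of \eqref{e:match}, the number of reflections is now congruent to $\omega(x,\mu)$. So every instance holds.
\end{proof}

\section{Covers}

It remains to find a small set $Z$ as in Proposition \ref{p:build}. The modulus can be superpolynomial in $L$, so we need a bound which is linear in it.

\begin{lemma}\label{l:cover}
Let $v_1,\ldots,v_k$ be root-free cyclically reduced words of total length at most $\Lambda$, and let $M\geq1$. There is a nonempty $F$--set with $O(\Lambda^{69}M)$ points on which every cycle of every $v_j$ has length divisible by $M$. The implied constant is absolute.
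\end{lemma}
\begin{proof}
We may assume $\Lambda\geq2$. Generators which do not occur will act trivially. Call the others $x_1,\ldots,x_n$, so that $n\leq\Lambda$. We build three successive covers of the rose. An \emph{elevation} of $v_j$ is the closed path in a cover corresponding to a cycle of $v_j$ on its vertices.

\emph{Step 1: embedding the elevations.}
Let $\pi\neq\pi'$ be proper, possibly empty, prefixes of $v=v_j$. They lie on the axis of $v$ at distance less than $|v|$, so $\pi'\pi^{-1}\notin\langle v\rangle$. Since $v$ is root-free, $[\pi'\pi^{-1},v]\neq1$. Take one such commutator for each $j$ and each unordered pair. Each has length at most $6\Lambda$, and their total length is at most $3\Lambda^3$.

Choose a prime $r$ with $3\Lambda^3<r\leq6\Lambda^3$. For $t\in\mathbb{F}_r$, map $F$ to $\mathrm{SL}_2(\mathbb{F}_r)$ by
\[ x_i\mapsto I+tE_i,\qquad E_i=\begin{pmatrix}1\\ i\end{pmatrix}\begin{pmatrix}-i&1\end{pmatrix}. \]
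We have $E_i^2=0$, and any product of the $E_i$ with consecutive indices distinct is nonzero. So a commutator on our list with $s$ syllables maps to a polynomial in $t$ of degree exactly $s$. It is trivial for at most $s$ values of $t$. Hence some $t$ makes all the commutators nontrivial.

Let $\Gamma$ be the corresponding cover, with vertex set $\mathrm{SL}_2(\mathbb{F}_r)$. If an elevation of $v$ visited a vertex twice, some $\pi'\pi^{-1}$ would have the same image as a power of $v$, and its commutator with $v$ would die. So the elevations are embedded circles. Let $\gamma_1,\ldots,\gamma_J$ be the distinct circles which occur, oriented arbitrarily. Then $J\leq\Lambda r^3$.

\emph{Step 2: separating them in homology.}
Choose an odd prime $p$ with $J^2<p\leq4J^2$. Let $\psi$ be a uniformly random $1$--cochain on $\Gamma$ with values in $V=\mathbb{F}_p^2$. Distinct embedded circles are linearly independent mod $p$, so the values $\psi(\gamma_i)$ are uniform and pairwise independent. The probability that one of them is zero, or that two are proportional, is at most $J/p^2+J(J-1)/p<1$. So we can fix $\psi$ such that the $\psi(\gamma_i)$ span distinct lines $V_i\subset V$.

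Let $\Gamma_1\to\Gamma$ be the $V$--cover defined by $\psi$. The lifts of an edge are indexed by $V$. If $e$ is an edge of $\gamma_j$, then each circle over $\gamma_j$ contains the lifts of $e$ indexed by one coset of $V_j$.

For each $i$, choose an edge $e_i$ of $\gamma_i$ and a function $h_i\co V/V_i\to\{1,-1,-2\}$ with sum zero. For example, let $h_i$ take these values $\frac{p+1}2$, $\frac{p-3}2$ and $1$ times respectively. Let $\phi_i$ be the integer cochain on $\Gamma_1$ with value $h_i(\xi+V_i)$ on the lift of $e_i$ indexed by $\xi$, and zero elsewhere.

On a circle over $\gamma_i$, the value of $\phi_i$ is $\pm p$ or $\pm2p$. On a circle over $\gamma_j$ with $j\neq i$ it is zero: either $e_i$ is not in $\gamma_j$, or we sum $h_i$ over a coset of $V_j$, which maps bijectively to $V/V_i$. So $\phi=\sum\phi_i$ takes one of the values $\pm p,\pm2p$ on every elevation in $\Gamma_1$.

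\emph{Step 3: unwrapping.}
In the cyclic cover of $\Gamma_1$ defined by $\phi$ mod $2pM$, each elevation covers an elevation in $\Gamma_1$ with degree $M$ or $2M$. The vertices of this cover form the required $F$--set. Since $r=O(\Lambda^3)$ and $p=O(\Lambda^{20})$, it has at most $r^3\cdot p^2\cdot2pM=O(\Lambda^{69}M)$ points.
\end{proof}

\begin{theorem}\label{t:main}
For a tight collection $\underw$ of total length $L$, the following are equivalent.
\begin{enumerate}
\item $\underw$ is virtually geometric.
\item $W(S)$ is planar for every finite subtree $S$.
\item $W(B_{4L})$ is planar.
\end{enumerate}
When they hold, $m(\underw)$ divides the index of every subgroup in which $\underw$ is geometric, and $\ind(\underw)\leq CL^{70}m(\underw)$ for an absolute constant $C$.
\end{theorem}
\begin{proof}
If $\underw$ is geometric in $F'$, Proposition \ref{p:diagram} gives a diagram over $F'\backslash F$. Splicing gives (2), which implies (3). The diagram restricts to a diagram for each block $\underw_i$ over the $F_i$--set $F'\backslash F$. By Lemma \ref{l:lower}, each $m_u$ divides every cycle length of $u$, and hence divides $[F:F']$.

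Now assume (3). Each block then satisfies (3) for its own length, since smaller balls give minors. A block of length at most two has rank one, and any choice of embeddings is a diagram for it. Apply Proposition \ref{p:build} to each of the other blocks. Together they give words $v_j$ of total length at most $4L$.

Choose $a$ with $4L<2^a\leq8L$. Lemma \ref{l:cover}, with $\Lambda=4L$ and $M=2^am(\underw)$, gives a single $F$--set $Z$ of size $O(L^{70}m(\underw))$ which works for all the blocks. Each block supplies $\chi$ on its own generators, and we set $\chi=0$ on the rest. The diagrams for the blocks combine to give a diagram for $\underw$ over $Z_\chi$. Restricting to an orbit and applying Proposition \ref{p:diagram} proves (1) and the bound.
\end{proof}

A $k$--valent, $k$--edge-connected graph has no cut vertex. So Theorem \ref{t:manning} is contained in the case $S=\{1\}$ of the implication from (1) to (2). Combining Theorem \ref{t:main} with Lemma \ref{l:tight}, and applying Lemma \ref{l:algorithm} to each block, gives the following.

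\begin{corollary}\label{c:poly}
Virtual geometricity of an arbitrary collection can be decided in time polynomial in its length, uniformly in the rank.
\end{corollary}

\section{Examples}

We first find how large $m(\underw)$ can be.

\begin{example}\label{e:theta}
For $s\geq 2$, $n\geq2$ and exponents at least two, consider the word
\[ w=a^{q_1}\,(b_2a^{q_2}b_2^{-1})\cdots(b_sa^{q_s}b_s^{-1}) \]
and the collection
\[ \underw=\{\,a^{p_i}b_ia^{q_i}b_i^{-1}\mid 1\leq i\leq n-1\,\}. \]
All these words are root-free. In both cases $W$ is a union of paths from $a$ to $a^{-1}$, and all its other vertices have valence two. So $W$ is $2$--connected, and an embedding of $W$ is an arbitrary cyclic order on $\cL_a$.

Each page of $a$ contains just one line of $\cL_a$. The element $a$ permutes the pages with one cycle for each exponent, of length equal to that exponent. Let $D$ be the order of this permutation. Let $F$ act on $\Z/D$, with $a$ adding one and the $b_i$ acting trivially. Choose a cyclic order on the pages, and use its translate by $a^{-z}$ at the point $z$. This is a diagram, since vertices of valence two impose no condition. So both examples are virtually geometric.

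If the exponents are pairwise coprime, then $m_a=D$ is their product, and Lemma \ref{l:lower} shows that the least index is exactly $D$.
\end{example}

\begin{lemma}\label{l:rank}
Let $\underw$ be a tight, virtually geometric collection of root-free words in rank $n$. Then $m(\underw)\leq L^{2n-2}$.
\end{lemma}
\begin{proof}
It is enough to treat a single block with $L\geq3$. We show that the bindings, taken up to conjugacy and inversion, have altogether at most $2n-2$ orbits of pages of size greater than one. This suffices, since each orbit has size at most $L$.

Form a complex $Y$ from $\cT$ by attaching $\cT_x\times[0,1]$ for each $x\in X$, using the inclusion at one end and $\tau_x$ at the other. This is homotopy equivalent to the rose, and it contains $\Theta$. By Lemma \ref{l:circles}, the circle spelling $u$ has a neighborhood which is the mapping torus of a star with one prong for each page. The frontier of this neighborhood has one circle for each orbit of pages, and an orbit of size $d$ gives a circle representing $u^d$.

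Cutting along the frontiers expresses $F$ as a bipartite graph of groups with infinite cyclic edge groups. The vertex groups are the groups $\langle u\rangle$ and the groups $H_j$ of the other pieces. Assuming there is a binding, the $H_j$ are nontrivial finitely generated free groups, and Euler characteristic gives $\sum(\rk H_j-1)=n-1$. Let $\nu_j$ be the number of edges at $H_j$ with $d>1$.

Adjoin to $H_j$ the roots $u$ of these $\nu_j$ edge groups. The resulting star of groups immerses in our graph of groups, so its fundamental group embeds in $F$. This group is therefore free, and by Euler characteristic it has the same rank as $H_j$. Killing $H_j$ maps it onto a free product of $\nu_j$ nontrivial cyclic groups. By Grushko's theorem, $\nu_j\leq\rk H_j$. This is at most $2(\rk H_j-1)$ unless $H_j$ is cyclic.

Suppose $H_j$ is cyclic. All the neighbors of its vertex in the Bass--Serre tree are then stabilized by the same maximal cyclic subgroup. By Lemma \ref{l:circles}, there is just one such neighbor, and so $H_j=\langle u^d\rangle$. The piece contains a whole branch of some $\cT_x$ at a free node, since another free node in that branch would give a second neighbor. In particular it contains a leaf of $\cT_x$. The segments $\{\text{leaf}\}\times[0,1]$ form a loop through this leaf, which misses $\Theta$ and spells a word of $\underw$. That word is root-free and conjugate into $\langle u^d\rangle$, so $d=1$ and $\nu_j=0$.

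Summing over $j$ gives $\sum\nu_j\leq2n-2$.
\end{proof}

Recall that $g(L)$ is the largest product of powers of distinct primes whose sum is at most $L$. Landau \cite{La} proved that $\log g(L)\sim\sqrt{L\log L}$. Let $I_n(L)$ be defined like $I(L)$, but using only collections of root-free words in rank $n$.

\begin{theorem}\label{t:growth}
There is an absolute constant $C$ such that, for large $L$,
\[ L^{-2}g(L)\leq I(L)\leq CL^{72}g(L). \]
The lower bound holds already for single root-free words. For each $n\geq2$ there is $c_n>0$ such that, for large $L$,
\[ c_nL^{2n-2}\leq I_n(L)\leq CL^{2n+68}. \]
\end{theorem}
\begin{proof}
For the upper bounds we may assume that $\underw$ is tight. The bound on $I_n(L)$ follows from Theorem \ref{t:main} and Lemma \ref{l:rank}.

For $I(L)$, let $q_1<\cdots<q_s$ be the maximal prime powers dividing $m(\underw)$. Assign each $q_i$ to a binding $u$ for which it divides the size of an orbit of pages. In particular $q_i\leq L$. Powers of distinct primes dividing $d$ have sum at most $d$, so the $q_i$ assigned to $u$ have sum at most $k_u$. Lemma \ref{l:circles} now gives $\sum(q_i-2)\leq L$. If $s\geq2$ then $q_{s-1}+q_s>2s$, so $q_1+\cdots+q_{s-2}\leq L$. Hence $m(\underw)\leq L^2g(L)$, as is also clear when $s<2$. Now apply Theorem \ref{t:main}.

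For the lower bound on $I(L)$, write $g(L)=q_1\cdots q_s$ with the $q_i$ increasing powers of distinct primes and $\sum q_i\leq L$. For large $L$ we have $s\geq4$. Use the exponents $q_1,\ldots,q_{s-2}$ in the word $w$ of Example \ref{e:theta}. Its length is at most $L$, again because $q_{s-1}+q_s>2s$. Its least index is $q_1\cdots q_{s-2}\geq g(L)/L^2$.

For $I_n(L)$, use the collection in the same example, with $2n-2$ distinct primes between $L/4n$ and $L/2n$ as exponents.
\end{proof}

The radius in Theorem \ref{t:main} has the right order of growth.

\begin{proposition}\label{p:radius}
For some $c>0$ there are tight collections in $\langle a,b\rangle$, of arbitrarily large length $L$, which are not virtually geometric although $W(B_\rho)$ is planar for all $\rho\leq cL$.
\end{proposition}
\begin{proof}
By \cite[Proposition 4.4]{Ma}, some word in $\langle a,b\rangle$ is not virtually geometric. Let $\underw$ consist of this word, its image under $b\mapsto b^{-1}$, and the words $a$, $b$ and $[a,b]$. Then $\underw$ is not virtually geometric, and it is tight because $W$ contains $K_4$.

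By the symmetry and the equalities $d_x=d_{x^{-1}}$, the four pairs $\{a^{\pm1},b^{\pm1}\}$ are joined by the same number of edges. So some list $\underw'$ of copies of $a$, $b$ and $[a,b]$ has the same Whitehead graph as $\underw$. Let $\theta$ be the substitution $a\mapsto a^k$, $b\mapsto b^k$. Both $\theta\underw$ and $\theta\underw'$ are tight.

The collection $\theta\underw'$ is geometric. To see this, thicken a one-holed torus, and draw $a$ on the top, $b$ on the bottom and $[a,b]$ on the side. Glue on two solid tori, along annuli parallel to $a$ and $b$ which wind $k$ times around them. The result is compact, orientable and irreducible with free fundamental group, so it is a handlebody. Its boundary contains $\theta\underw'$.

Edge multiplicities in $W(B_\rho)$ count subwords of length at most $2\rho+2$. A subword of $\theta\underw$ of length at most $k+1$ has the form $x^iy^j$, and its number of occurrences is determined by the Whitehead graph of $\underw$. So for $2\rho+1\leq k$, the collections $\theta\underw$ and $\theta\underw'$ have the same graph $W(B_\rho)$. It is planar by Theorem \ref{t:main}.

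On the other hand, some $W(S)$ for $\underw$ is non-planar. It is a subgraph of the graph for $\theta\underw$ over the tree obtained by stretching each edge of $S$ to length $k$. So $\theta\underw$ is not virtually geometric. Its length is $k$ times that of $\underw$.
\end{proof}

Finally, the ratio $\ind(\underw)/m(\underw)$ is unbounded.

\begin{example}\label{e:law}
Let $k=N!$ and $v=[a^k,b^k]$, and take $\underw=\{v,v^2\}$. The word $v$ is geometric by the previous proof. So $\underw$ is geometric in any finite index normal subgroup modulo which $v$ has even order.

By Lemma \ref{l:lower}, the collection $\{v\}$ has $m_u=1$ for every $u$. In particular $v$ fixes all of its own pages, since it fixes the line on its axis. Adding $v^2$ changes only the pages of $v^{\pm1}$ and their conjugates, by adding two pages which are exchanged. Hence $m(\underw)=m_v=2$.

By Lemma \ref{l:lower} again, $v$ acts nontrivially on the cosets of any subgroup in which $\underw$ is geometric. But $v$ acts trivially on every $F$--set with at most $N$ points. So $\ind(\underw)>N$.
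\end{example}

\end{document}
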